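# Selmer sections of the moduli space of abelian varieties, without irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the Hodge, Tate, Fontaine–Mazur and Grothendieck–Serre conjectures, Patrikis, Voloch and Zarhin proved that an absolutely irreducible integral Selmer section of $\mathcal A_g$ is the Tate module of an abelian variety. Under the same conjectures we attach a $g$-dimensional abelian variety to every integral Selmer section. The section is a Tate module exactly when it is semisimple, and we determine exactly when it comes from a rational point. We also show unconditionally that, for every $g\ge2$ and every number field, some integral Selmer section does not come from a rational point.

## 1. Introduction

### 1.1. Setting

Let $K$ be a number field and $g\ge2$. For an abelian variety $B$, put $TB=\prod_\ell T_\ell B$ and $V_fB=TB\otimes\mathbb Q$, and let $e_\lambda$ be the Weil pairing of a polarization $\lambda$. Endomorphisms are taken over the ground field.

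As in [PVZ, §3], a section of $\pi_1(\mathcal A_{g,K})\to G_K$ is a representation $G_K\to \mathrm{GSp}_{2g}(\hat{\mathbb Z})$ with cyclotomic multiplier. Sections are taken up to conjugation by the geometric fundamental group $\mathrm{Sp}_{2g}(\hat{\mathbb Z})$. Thus a section is an isometry class of pairs $s=(T,\psi)$, where $T$ is a continuous $G_K$-module, free of rank $2g$ over $\hat{\mathbb Z}$, and $\psi:T\times T\to\hat{\mathbb Z}(1)$ is perfect, alternating and equivariant. Write $T=\prod T_\ell$ and $V_\ell=T_\ell\otimes\mathbb Q$. We call $s$:

* *diophantine* if $s\cong(TB,e_\lambda)$ for a principally polarized abelian variety $(B,\lambda)$;
* *integral Selmer*, written $s\in S_0(K,\mathcal A_g)$, if it is diophantine over every completion $K_v$, with good reduction for almost all $v$;
* *semisimple* if every $V_\ell$ is semisimple.

A family $(V_\ell)$ of $\mathbb Q_\ell$-representations of $G_K$, indexed by all primes, is *admissible* if the following hold.

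1. There is a finite set of places outside which, for $v\nmid\ell$, the representation $V_\ell$ is unramified at $v$. At these places the characteristic polynomial of the arithmetic Frobenius $\mathrm{Fr}_v$ is rational and independent of $\ell$, with complex roots of absolute value $\sqrt{Nv}$.
2. For one prime $p$, the representation $V_p$ is de Rham at all places above $p$, with Hodge–Tate weights in $\{0,1\}$. (The cyclotomic character has weight $1$.)

Every integral Selmer section gives an admissible family.

Let **(Conj)** denote the Hodge, Tate, Fontaine–Mazur and Grothendieck–Serre conjectures, in exactly the form assumed in [PVZ, §3]. In particular, Fontaine–Mazur is assumed only for irreducible representations.

### 1.2. Previous results

Assume (Conj), and let $s\in S_0(K,\mathcal A_g)$ have one absolutely irreducible $V_\ell$. Patrikis, Voloch and Zarhin [PVZ, Theorems 1.1 and 3.7] prove that $T\cong TB$ as Galois modules for a unique principally polarized $B$.

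Alpöge and Lawrence [AL, Theorem 1.1] drop irreducibility for a single $\ell$-adic representation. Their conclusion is that some unspecified multiple of it is a rational Tate module.

Helm and Voloch [HV] treat twists of modular curves over $\mathbb Q$, and Baldi and Grossi [BG] treat Hilbert modular varieties. In these cases finite descent is the only obstruction to the existence of integral points. There are analogues of [PVZ] for K3 surfaces [Ba, Kl]. Baldi and Grossi [BG, §2.1] ask for necessary and sufficient conditions for an adelic Galois representation to come from a point of a Shimura variety.

### 1.3. New results

**Theorem A.** *Assume (Conj), and let $(V_\ell)$ be admissible. There is an abelian variety $A/K$ with $V_\ell A\cong V_\ell^{\rm ss}$ for all $\ell$ if and only if one $V_\ell^{\rm ss}$ has a nondegenerate equivariant alternating pairing into $\mathbb Q_\ell(1)$.*

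*In particular, such an $A$ exists for every $s\in S_0(K,\mathcal A_g)$. It has dimension $g$ and is unique up to isogeny.*

**Theorem B.** *Assume (Conj). Let $s=(T,\psi)$ be a section whose family $(V_\ell)$ is admissible, for example any element of $S_0(K,\mathcal A_g)$. The following are equivalent:*

1. *$s$ is semisimple;*
2. *$T\cong TB$ as Galois modules for an abelian variety $B/K$;*
3. *the orthogonal sum $s^{\oplus4}$ is diophantine.*

*The section $s$ itself is diophantine if and only if these conditions hold and the discriminants $\delta_i(s)$ and signs $\varepsilon_i(s)$ defined in §4.1 are trivial.*

Diophantine sections are admissible. So Theorem B describes the whole image of the section map, and under (Conj) it answers the question of [BG] for $\mathcal A_g$.

Semisimplicity is often automatic.

**Theorem C.** *Let $s\in S_0(K,\mathcal A_g)$, and let $A/K$ satisfy $V_\ell A\cong V_\ell^{\rm ss}$ for all $\ell$. Then $s$ is semisimple in each of these cases:*

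1. *$\mathrm{End}^0(A)$ is a product of totally real fields;*
2. *$\mathrm{End}^0(A_{\bar K})$ has centre $\mathbb Q$;*
3. *$A_{\bar K}$ has complex multiplication;*
4. *$g=2$ and $K$ contains no imaginary quadratic field;*
5. *the Bloch–Kato group $H^1_g(K,\mathrm{End}\,V_\ell A)$ vanishes for all $\ell$.*

Case (1) contains the case treated in [PVZ]. In case (4) no hypothesis on $s$ remains. The Bloch–Kato conjectures [BK] predict that (5) always holds. I do not deduce semisimplicity in general from (Conj). Proposition 5.1 shows that doing so would also prove part of that vanishing.

The last theorem shows that Theorem B is sharp. It uses no conjecture.

**Theorem D.** *Let $K$ be any number field.*

1. *For every $g\ge2$, some semisimple $s\in S_0(K,\mathcal A_g)$ is not diophantine.*
2. *There are uncountably many non-diophantine $s\in S_0(K,\mathcal A_4)$ with every $V_\ell$ absolutely irreducible. For one of them, $s^{\oplus n}$ is diophantine if and only if $4\mid n$.*
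3. *For some semisimple $(T,\psi)\in S_0(K,\mathcal A_8)$, the Galois module $T$ is not the Tate module of any principally polarized abelian variety over $K$.*
4. *For every $g\ge2$ and every sufficiently large finite set $S$ of places, there is a smooth twist $\mathcal Y/\mathcal O_{K,S}$ of a fine moduli scheme $\mathcal A_g(N)$ with the following property. It has an $S$-integral adelic point surviving all finite étale torsors over $\mathcal Y_K$, but $\mathcal Y(\mathcal O_{K,S})=\emptyset$.*

By (2), the words "up to conjugation" in [PVZ, Theorem 1.1] must be read as conjugation by $\mathrm{GSp}_{2g}(\hat{\mathbb Z})$, which is what the proof there gives.

## 2. Standard facts

We use the following theorems of Faltings for abelian varieties over $K$. See [Fa], and for (F2) also [De, §2] and [Za].

* **(F1)** $V_\ell A$ is semisimple, and $\mathrm{Hom}(A,B)\otimes\mathbb Z_\ell=\mathrm{Hom}_{G_K}(T_\ell A,T_\ell B)$.
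* **(F2)** For almost all $\ell$, the $\mathbb Z_\ell$-algebra generated by $G_K$ in $\mathrm{End}(T_\ell A)$ is the full commutant of $\mathrm{End}(A)$.
* **(F3)** There are finitely many principally polarized abelian varieties of given dimension with good reduction outside a given finite set.

We also use Albert's classification [Mu, §21]. The endomorphism algebra of a simple abelian variety is one of the following:

* (I) a totally real field;
* (II) a totally indefinite quaternion division algebra over a totally real field;
* (III) a totally definite quaternion algebra over a totally real field;
* (IV) a division algebra with CM centre.

In type III the Rosati involution is quaternion conjugation.

A *$\mathbb Q$-polarization* is a positive rational multiple of a polarization. Fix a polarization $\lambda$ of $B$, with Rosati involution $\dagger$ on $R=\mathrm{End}^0(B)$. The $\mathbb Q$-polarizations are the $\lambda b$ with $b\in R$ *positive*, meaning $b=x^\dagger x$ for some $x\in(R\otimes\mathbb R)^\times$ [Mu, §21]. We have $e_{\lambda b}(x,y)=e_\lambda(x,by)$.

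**Lemma 2.1.** *Over a field of characteristic zero, $(T,\psi)$ is diophantine if and only if $(T\otimes\mathbb Q,\psi)\cong(V_fA,e_\mu)$ for some abelian variety $A$ with a $\mathbb Q$-polarization $\mu$.*

*Proof.* Given such an isometry, the image of $T$ is a Galois-stable lattice in $V_fA$. It therefore equals $TB$ for some $B$ isogenous to $A$. Since $\psi$ is perfect, the quasi-isogeny $B\to B^\vee$ given by $\mu$ is bijective on Tate modules. Hence it is a principal polarization. The converse is clear. ∎

## 3. Proof of Theorem A

Let $\mathcal C$ be either the isogeny category of abelian varieties over $K$ or, assuming (Conj), the category of pure homological motives over $K$ with rational coefficients. Write $M_\ell$ for the $\ell$-adic realization. Both categories have the following properties.

* **(M1)** $\mathcal C$ is semisimple, each $M_\ell$ is semisimple, and $\mathrm{Hom}(M,M')\otimes\mathbb Q_\ell=\mathrm{Hom}_{G_K}(M_\ell,M'_\ell)$.
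* **(M2)** For almost all $v$ and all $z\in\mathrm{End}(M)$, the trace of $z\,\mathrm{Fr}_v$ on $M_\ell$ is rational and independent of $\ell$, for $v\nmid\ell$.

For abelian varieties these are theorems of Faltings and Weil. For motives, (M1) is [PVZ, Lemma 3.2] together with Grothendieck–Serre. That lemma also gives the weight grading, and (M2) follows from the Lefschetz trace formula on each graded piece.

Let $M_1,\dots,M_r$ be pairwise nonisomorphic simple objects of $\mathcal C$. Let $D_i=\mathrm{End}(M_i)$ have centre $Z_i$ and degree $d_i$ over $Z_i$. By (M1),
$$M_{i,\ell}\otimes\bar{\mathbb Q}_\ell=\bigoplus_{\tau:Z_i\to\bar{\mathbb Q}_\ell}W_{i,\tau}^{\oplus d_i}.$$
Here the $W_{i,\tau}$ are irreducible and pairwise nonisomorphic, and $Z_i$ acts on the $\tau$-summand through $\tau$.

**Lemma 3.1.** *Suppose $\bigoplus W_{i,\tau}^{\oplus m_{i,\tau}}$ has rational Frobenius traces at almost all places. Then $m_{i,\tau}$ is independent of $\tau$.*

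*Proof.* By (M2) and nondegeneracy of the trace form, for almost all $v$ there is $t_{i,v}\in Z_i$ with
$$\mathrm{tr}(z\,\mathrm{Fr}_v\mid M_{i,\ell})=d_i\,\mathrm{Tr}_{Z_i/\mathbb Q}(zt_{i,v})\qquad(z\in Z_i).$$
Linear independence of the embeddings gives $\mathrm{tr}(\mathrm{Fr}_v\mid W_{i,\tau})=\tau(t_{i,v})$.

The numbers $\sum m_{i,\tau}\tau(t_{i,v})$ are fixed by every $\gamma\in\mathrm{Gal}(\bar{\mathbb Q}/\mathbb Q)$. By Chebotarev's theorem and linear independence of characters, $m_{i,\gamma\tau}=m_{i,\tau}$. The Galois group permutes the embeddings of $Z_i$ transitively. ∎

Write $m_i$ for this common value. If $n$ is divisible by all the $d_i$, then $n$ copies of the representation in the lemma form the realization of $\bigoplus M_i^{\oplus nm_i/d_i}$.

The next proposition is our only use of (Conj). It is essentially [AL, Theorem 1.1], and the argument follows [PVZ] and [AL].

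**Proposition 3.2.** *Assume (Conj). Let $(V_\ell)$ be admissible, with $p$ as in the definition. Then $V_p^{\rm ss}$ embeds in $V_pC$ for some abelian variety $C/K$.*

*Proof.* By Fontaine–Mazur and Grothendieck–Serre, each composition factor of $V_p$ is a summand of the realization of a motive. Lemma 3.1 gives a motive $M$ and an integer $n\geq 1$ with $M_p\cong(V_p^{\rm ss})^{\oplus n}$.

The Frobenius eigenvalues show that $M$ has weight $-1$. By the de Rham comparison theorem, its Hodge filtration jumps only at $-1$ and $0$. So, for an embedding $K\subset\mathbb C$, its Betti realization is a polarizable Hodge structure of type $\{(-1,0),(0,-1)\}$. By Riemann's theorem this is $H_1(A',\mathbb Q)$ for a complex abelian variety $A'$. By the Hodge conjecture, the isomorphism comes from an algebraic correspondence.

Spread out $A'$ and the correspondence over a smooth connected $K$-variety. We obtain a morphism of lisse sheaves from the pullback of $M_p$ to the relative Tate module. It is an isomorphism at the generic point, hence everywhere.

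At a closed point, with residue field $L$, we get an abelian variety $A''/L$ with $M_p|_{G_L}\cong V_pA''$. Then $M_p$ embeds in $\mathrm{Ind}_{G_L}^{G_K}V_pA''=V_p(\mathrm{Res}_{L/K}A'')$. ∎

*Proof of Theorem A.* A Weil pairing shows that the condition is necessary.

For sufficiency, take the $M_i$ to be the simple isogeny factors $B_i$ of the abelian variety $C$ in Proposition 3.2. Lemma 3.1 and compatibility give integers $m_i$ such that, for **every** $\ell$,
$$V_\ell^{\rm ss}\otimes\bar{\mathbb Q}_\ell\cong\bigoplus_{i,\tau}W_{i,\tau}^{\oplus m_i}.\tag{1}$$
It suffices to prove $d_i\mid m_i$, since then $A=\prod B_i^{m_i/d_i}$ works.

Fix $i$ and drop it from the notation. By the Albert–Brauer–Hasse–Noether theorem, $d$ is the least common multiple of the local indices $d_w$ of $D$ at the places $w$ of $Z$. We show that each $d_w$ divides $m$.

*Finite places.* Let $w\mid\ell$. By (F1), the $w$-component of $V_\ell B$ is a power of an irreducible $\mathbb Q_\ell$-representation $U_w$. The endomorphism algebra of $U_w$ is a division algebra of degree $d_w$ over $Z_w$. Hence
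$$U_w\otimes\bar{\mathbb Q}_\ell=\bigoplus_{\tau\mid w}W_\tau^{\oplus d_w}.$$
No other irreducible $\mathbb Q_\ell$-representation contains these $W_\tau$. Since $V_\ell^{\rm ss}$ is defined over $\mathbb Q_\ell$, equation (1) gives $d_w\mid m$.

*Infinite places.* Here $d_w=1$ unless $B$ has type III, in which case $d_w=2$. Suppose $B$ has type III, and choose $\ell$ so that $V_\ell^{\rm ss}$ has an alternating pairing.

The Rosati involution fixes $Z$. So the Weil pairing is nondegenerate on each summand $W_\tau\otimes P$ of $V_\ell B\otimes\bar{\mathbb Q}_\ell$, where $\dim P=2$. By Schur's lemma it has the form $\beta\otimes\gamma$ there. The adjoint involution of $\gamma$ is quaternion conjugation, so $\gamma$ is alternating. Therefore $\beta$ is symmetric. (This property of type III is well known; see [BGK].)

The alternating pairing on (1) is nondegenerate on the isotypic component $W_\tau\otimes\bar{\mathbb Q}_\ell^{\,m}$, because $W_\tau\cong W_\tau^*(1)$. It equals $\beta\otimes\gamma'$ there, with $\gamma'$ nondegenerate and alternating. So $m$ is even.

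This proves the equivalence. To apply it to a section, we check that $V^{\rm ss}$ is symplectic whenever $V$ is. An irreducible subrepresentation $U\subset V$ is either nondegenerate or totally isotropic. In the first case it splits off orthogonally. In the second case
$$V^{\rm ss}\cong U\oplus U^*(1)\oplus(U^\perp/U)^{\rm ss}.\tag{2}$$
Induction on the dimension proves the claim. Uniqueness of $A$ up to isogeny follows from (F1). ∎

## 4. Polarizations and the proof of Theorem B

### 4.1. The invariants

Let $s=(T,\psi)$ be a section with an isomorphism $T\otimes\mathbb Q\cong V_fB$, for some abelian variety $B/K$. Choose a polarization $\lambda$ and put $R=\mathrm{End}^0(B)$. By (F1),
$$\psi(x,y)=e_\lambda(x,ay)\qquad\text{with}\quad a=a^\dagger\in(R\otimes\mathbb A_f)^\times .$$

Decompose $R=\prod R_i$ into simple algebras, and write $a=(a_i)$. Each $R_i$ is $\dagger$-stable and is a matrix algebra over an algebra of one of the four Albert types. Let $Z_i$ be its centre and $F_i\subset Z_i$ the totally real subfield fixed by $\dagger$. Let $F_i^+$ be the group of totally positive elements and $\mathbb I_i$ the group of finite ideles of $F_i$. Then $\mathrm{Nrd}(a_i)\in\mathbb I_i$.

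Define the **discriminant** $\delta_i(s)$ as follows.

* In types I and II, it is the class of $\mathrm{Nrd}(a_i)$ in $\mathbb I_i/F_i^+\mathbb I_i^2$.
* In type III, it is $1$.
* In type IV, it is $\prod_{w\nmid\infty}\omega_w(\mathrm{Nrd}\,a_{i,w})\in\{\pm1\}$, where $\omega$ is the quadratic character of $Z_i/F_i$.

The **sign** is defined for factors of type I with $\delta_i(s)=1$. Write $R_i=M_n(F_i)$ and $x^\dagger=h^{-1}x^th$, with $h$ symmetric and totally positive definite. Then $ha_i$ is an adelic symmetric matrix. Put
$$\varepsilon_i(s)=\prod_{w\nmid\infty}c_w(ha_i),$$
where $c_w\langle x_1,\dots,x_n\rangle=\prod_{j<k}(x_j,x_k)_w$ is the Hasse invariant.

These invariants do not depend on the choices:

* Changing the isomorphism replaces $a$ by $u^\dagger au$.
* Replacing $\lambda$ by $\lambda b$ replaces $(h,a_i)$ by $(hb_i,b_i^{-1}a_i)$, and $\mathrm{Nrd}\,b_i\in F_i^+$.
* Scaling $h$ by $c\in F_i^+$ multiplies $c_w$ by $\big(c,(-1)^{n(n-1)/2}\det(ha_i)^{n-1}\big)_w$. When $\delta_i(s)=1$, these factors have product $1$ by Hilbert reciprocity.

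### 4.2. The criterion

**Proposition 4.1 (unconditional).** *A section as in §4.1 is diophantine if and only if all its discriminants and signs are trivial.*

The proposition is a coherence condition, in the sense that Kudla [Ku] uses for quadratic spaces. We need two classical results. For invertible symmetric elements, write $a\sim b$ if $a=u^\dagger bu$ with $u$ invertible.

**Local classification** [Sch, Chapters 6 and 10]. At a finite place $w$ of $F_i$, the classes in $R_{i,w}$ are described as follows.

* In type III there is one class.
* In type IV the class is determined by $\omega_w(\mathrm{Nrd})$.
* In types I and II with $R_{i,w}$ split, the classes are those of quadratic forms. They are determined by determinant and Hasse invariant.
* In type II with $R_{i,w}$ nonsplit, the class is determined by $\mathrm{Nrd}$ modulo squares.

**Kottwitz's theorem** [Ko, Theorem 1.2 and Proposition 2.6], in the notation of [Bo]. Let $G$ be connected reductive over a number field $F$. For finite $w$ there is a natural bijection $H^1(F_w,G)\cong(\pi_1(G)_{G_{F_w}})_{\rm tors}$. There is also a natural exact sequence of pointed sets
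$$H^1(F,G)\to\bigoplus_wH^1(F_w,G)\to(\pi_1(G)_{G_F})_{\rm tors},\tag{3}$$
whose last map is the sum of the local maps.

*Proof of Proposition 4.1.* By Lemma 2.1 and (F1), $s$ is diophantine if and only if $a\sim b$ over $\mathbb A_f$ for some positive $b\in R$. If such a $b$ exists, the invariants are trivial by the product formulas.

For the converse, take $B$ to be a product of powers of simple varieties, with a product polarization. We treat one factor $R_i$ at a time and drop the index.

It suffices to find a positive $b$ with $a_w\sim b$ for each finite $w$ separately. Indeed, for almost all $w$ the elements $a_w$ and $b$ correspond to unimodular symmetric, alternating or unramified hermitian forms, in odd residue characteristic. Such forms are integrally isometric once they are isometric over the field. So the local equivalences can be chosen to form an adele.

*Type III.* Take $b=1$.

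*Type I.* Consider the forms $ha_w$ at the finite places, and positive definite forms at the real places. Since $\delta=1$, their determinants come from one global square class. Since $\varepsilon=1$, their Hasse invariants have product $1$. By the existence theorem for quadratic forms [OM, 72:1], they are the localizations of a form $q$ over $F$. Take $b=h^{-1}q$.

*Type IV.* Let $G=\{u:u^\dagger u=1\}$, an algebraic group over $F$. Its $H^1$ classifies invertible symmetric elements up to $\sim$ [KMRT, §29]. Consider the family given by $a_w$ at finite places and by $1$ at real places.

The reduced norm maps $G$ to the norm-one torus of $Z/F$ and induces an isomorphism on $\pi_1$. By (3), the family is global if and only if its image in $\bigoplus_wF_w^\times/N(Z_w^\times)$ is global. By class field theory, this is the condition $\delta=1$. The resulting $b$ is positive because it is equivalent to $1$ at every real place.

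*Type II.* Here $R=M_m(D)$, and $\dagger$ is the conjugate transpose for a positive involution of $D$. The set $\Sigma$ of places ramified in $D$ is nonempty and consists of finite places. Choose $d\in F^+$ with $\mathrm{Nrd}\,a\in d\,\mathbb I^2$.

We first construct a positive $b^0$ with $\mathrm{Nrd}\,b^0\in dF^{\times2}$. For $w\in\Sigma$, diagonalize $a_w\sim\mathrm{diag}(a_{w,1},\dots,a_{w,m})$. By weak approximation, choose positive $b_1,\dots,b_{m-1}\in D$ with $b_j$ close to $a_{w,j}$ for all $w\in\Sigma$. Put $d'=d/\prod_{j<m}\mathrm{Nrd}\,b_j\in F^+$.

The reduced norm is a ternary quadratic form on the symmetric elements of $D$. It represents $d'$ at $w\in\Sigma$, since $d'\in \mathrm{Nrd}(a_{w,m})F_w^{\times2}$. At all other places it is isotropic, hence universal. By Hasse–Minkowski, $d'=\mathrm{Nrd}\,b_m$ for a symmetric $b_m\in D$.

At each real place, $b_m$ is a symmetric $2\times2$ matrix of positive determinant, so it is definite. After scaling by an element of $F^\times$, it is positive. Set $b^0=\mathrm{diag}(b_1,\dots,b_m)$.

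Now let $G=\{u:u^\dagger b^0u=b^0,\ \mathrm{Nrd}\,u=1\}$, a form of $\mathrm{SO}_{2m}$. Its $H^1$ maps onto the set of classes of symmetric elements whose reduced norm is $d$ modulo squares [KMRT, §29]. Lift each $a_w$ to $\xi_w\in H^1(F_w,G)$, with $\xi_w$ trivial for almost all $w$. Take $\xi_w$ trivial at the real places.

Fix $w_0\in\Sigma$. The map $H^1(F_{w_0},G)\to(\pi_1(G)_{G_F})_{\rm tors}$ is onto. For $m\ge2$ this holds because $\pi_1(G)=\mathbb Z/2$. For $m=1$ it holds because $G$ is a one-dimensional torus that is anisotropic over $F_{w_0}$, so both groups of coinvariants equal $\mathbb Z/2$.

By (3), we can therefore change $\xi_{w_0}$ so that the family becomes global. This gives a positive $b$ with $b\sim a_w$ for all finite $w\ne w_0$. At $w_0$ the reduced norms agree modulo squares, so $b\sim a_{w_0}$ as well. ∎

### 4.3. Proof of Theorem B

*(1) ⇒ (2).* Theorem A gives isomorphisms $V_\ell\cong V_\ell A$. For almost all $\ell$, the ring $\mathrm{End}(A)\otimes\mathbb Z_\ell$ is a product of matrix algebras over discrete valuation rings. The same then holds for its commutant in $\mathrm{End}(T_\ell A)$. Lattices over such a ring are determined up to isomorphism by their rational spans.

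By (F2), all Galois-stable lattices in $V_\ell A$ are therefore isomorphic for almost all $\ell$. So we can choose the isomorphisms to carry $T_\ell$ onto $T_\ell A$ for almost all $\ell$. Then $T$ becomes a stable lattice in $V_fA$, and equals $TB$ for some $B$ isogenous to $A$.

*(2) ⇒ (3).* The element attached to $s^{\oplus4}$ is $\mathrm{diag}(a,a,a,a)$. Its reduced norms are squares, so its discriminants are trivial. For any quadratic form $q$,
$$c_w(q^{\oplus4})=c_w(q^{\oplus2})^2\,\big((\det q)^2,(\det q)^2\big)_w=1.$$
So its signs are trivial too, and Proposition 4.1 applies. (This is an adelic relative of Zarhin's trick [Za].)

*(3) ⇒ (1)* follows from (F1). The last assertion of the theorem follows from Proposition 4.1. ∎

**The theorem of [PVZ] as a special case.** If $s\in S_0(K,\mathcal A_g)$ and one $V_\ell$ is absolutely irreducible, then $\mathrm{End}^0(A)=\mathbb Q$. Theorems C(1) and B give $T\cong TB$. Since $\mathbb A_f^\times=\mathbb Q_{>0}\hat{\mathbb Z}^\times$, we have $\psi=te_\mu$ with $t\in\hat{\mathbb Z}^\times$ and $\mu$ principal. For the same reason, every lattice in $V_fB$ isomorphic to $TB$ is a rational multiple of $TB$, which gives uniqueness.

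## 5. Semisimplicity

*Proof of Theorem C.* Semisimplicity can be checked on an open subgroup of $G_K$. Also, $\mathrm{Fr}_v$ acts semisimply on $V_\ell$ for almost all $v$, because locally $V_\ell$ is the Tate module of an abelian variety with good reduction.

**(1)** The Rosati involution is trivial. By (F1), $V_\ell A$ is multiplicity free, and each irreducible constituent satisfies $U\cong U^*(1)$. By equation (2), no irreducible subrepresentation of $V_\ell$ can be totally isotropic. So each splits off orthogonally, and $V_\ell$ is semisimple by induction.

**(2)** Enlarge $K$ so that all endomorphisms of $A$ are defined over $K$ and the Zariski closure $H$ of the Galois image in $\mathrm{GL}(V_\ell\otimes\bar{\mathbb Q}_\ell)$ is connected. By (F1), all composition factors of this representation are isomorphic to one irreducible $W$. Let $U$ be the unipotent radical of $H$, and let $S$ be a maximal torus.

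By Chebotarev's theorem, semisimple elements are dense in $H$. Hence the conjugation map $H/Z_H(S)\times S\to H$ is dominant. This forces $\dim Z_H(S)=\dim S$, so $S$ has no zero weight on $\mathrm{Lie}\,U$.

On the other hand, every composition factor of the $H$-module $\mathrm{Lie}\,U$ occurs in $W\otimes W^*$. The centre of the reductive group $H/U$ acts trivially on such a factor. Its highest weight thus lies in the root lattice, so it has a zero weight. Therefore $U=1$, and $V_\ell$ is semisimple.

**(3)** Let $\rho$ be the representation of $G_{\mathbb Q}$ on $V'=\mathrm{Ind}_{G_K}^{G_{\mathbb Q}}V_\ell$. Its semisimplification is $V_\ell A'$, where $A'=\mathrm{Res}_{K/\mathbb Q}A$ also has potential complex multiplication. For almost all primes $p$, a power of $\rho(\mathrm{Fr}_p)$ is a direct sum of powers of Frobenius operators on $V_\ell$. So $\rho(\mathrm{Fr}_p)$ is semisimple.

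Let $Z$ be the centre of $R'=\mathrm{End}^0(A'_{\mathbb C})$. Because $A'_{\mathbb C}$ has complex multiplication, $Z$ is the full commutant of $R'$ on $H_1(A'(\mathbb C),\mathbb Q)$. In particular, the complex structure $J$ lies in $Z\otimes\mathbb R$.

Complex conjugation $c$ normalizes $Z$ and satisfies $cJc^{-1}=-J=J^\dagger$. So the subalgebra $Z'=\{z\in Z:czc^{-1}=z^\dagger\}$ has $J\in Z'\otimes\mathbb R$. The commutant of $Z'$ therefore lies in $R'$, and the double commutant theorem gives $Z'=Z$.

Let $L/\mathbb Q$ be a finite Galois extension containing $K$ over which $R'$ is defined. Each $\sigma\in G_L$ acts on $V_\ell A'$ through $Z\otimes\mathbb Q_\ell$. Hence $(c\sigma)^2$ acts there as $\sigma^\dagger\sigma=\chi(\sigma)$, where $\chi$ is the cyclotomic character.

It follows that $\rho(c\sigma)^2=\chi(\sigma)$ whenever $\rho(c\sigma)$ is semisimple. By Chebotarev's theorem and continuity, this identity holds for all $\sigma\in G_L$. Thus
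$$\sigma\longmapsto\rho(\sigma)^{-1}=\chi(\sigma)^{-1}\rho(c\sigma c^{-1})$$
is a homomorphism, and $\rho(G_L)$ is abelian. This group has a dense set of semisimple elements, so it is diagonalizable over $\bar{\mathbb Q}_\ell$. Since $V_\ell|_{G_L}$ is a summand of $V'|_{G_L}$, it is semisimple.

**(4)** By the classification of endomorphism algebras of abelian surfaces, one of (1)–(3) applies unless $\mathrm{End}^0(A_{\bar K})=\mathbb Q\times L$ with $L$ imaginary quadratic. In that case, if the action of $L$ were defined over $K$, the Lie algebra of the corresponding elliptic factor would give $L\subset K$. So $\mathrm{End}^0(A)=\mathbb Q\times\mathbb Q$, and (1) applies.

**(5)** If $V_\ell$ is not semisimple, it has a subquotient that is a nonsplit extension of two irreducibles $U_1,U_2$. This extension is unramified almost everywhere and de Rham above $\ell$. It gives a nonzero class in $H^1_g(K,\mathrm{Hom}(U_1,U_2))$, which is a summand of $H^1_g(K,\mathrm{End}\,V_\ell A)$. ∎

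**Proposition 5.1.** *Suppose every element of $S_0(K,\mathcal A_{8g})$ is semisimple. Let $A/K$ be principally polarized of dimension $g$. Then every self-extension $U$ of $V_\ell A$ that splits at all places of $K$ is split.*

*Proof.* Choose a stable lattice $\Lambda\subset U$. Define a section by taking $T_\ell=(\Lambda\oplus\Lambda^*(1))^{\oplus2}$ with its standard alternating form, and the polarized Tate module of $A^8$ at all other primes.

Over each $K_v$, the space $V_\ell$ is isometric to $V_\ell A$ tensored with four hyperbolic planes. Over $\mathbb Q_\ell$, four hyperbolic planes are isometric to $\langle1\rangle^{\oplus8}$. By Lemma 2.1 the section is integral Selmer. Hence $U$ is semisimple. ∎

## 6. Proof of Theorem D

### 6.1. A source of Selmer sections

Consider the elliptic curve
$$E/\mathbb Q:\quad y^2+xy+y=x^3+x^2-8x+6,\qquad\Delta=-5^37^2,\quad j=-7\cdot11^3.$$
Its $j$-invariant is integral and is not one of the thirteen rational CM values.

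For every place $v$ of $\mathbb Q$ and every prime $\ell\ne v$, the group $G_v=G_{\mathbb Q_v}$ acts on $V_\ell E$ semisimply and through an abelian quotient. This is clear at $\infty$ and at primes of good reduction. At $5$ and $7$, the curve acquires good reduction over $\mathbb Q_5(5^{1/4})$ and $\mathbb Q_7(7^{1/6})$ respectively. These extensions are abelian because $4\mid5-1$ and $6\mid7-1$. The action factors through their composita with the maximal unramified extensions, and it is semisimple on an open subgroup.

Let $M=\mathbb Z^n$ carry its standard quadratic form and a continuous orthogonal action of $G_{\mathbb Q}$. Twisting $E^n$ gives a principally polarized variety $A=E\otimes M$ with $TA=TE\otimes M$. Write $e$ for its Weil pairing.

**Lemma 6.1.** *Suppose that for every place $v$ of $\mathbb Q$:*

* *(a) $M$ has a $G_v$-equivariant isometry $J$ with $J^2=-1$;*
* *(b) $M\otimes\bar{\mathbb Q}$ is a sum of characters of $G_v$, each with even multiplicity.*

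*Then for every $t\in\hat{\mathbb Z}^\times$ and every $v$, there are $c\in\{1,3\}$ and a $G_v$-isometry $(V_fA,te)\cong(V_fA,ce)$. Consequently $(TA,te)$ is integral Selmer over every number field.*

*Proof.* If $v\ne2$, put $c=1$ and $\ell_0=2$. If $v=2$, choose $c\in\{1,3\}$ with $t_2/c\equiv1\pmod4$, and put $\ell_0=3$. In both cases $\ell_0\neq v$. We need $G_v$-equivariant similitudes of $V_\ell A$ with multiplier $r_\ell=t_\ell/c$, preserving $T_\ell A$ for almost all $\ell$.

For $\ell\ne\ell_0$, the element $r_\ell$ is a unit of the form $x^2+y^2$ with $x,y\in\mathbb Z_\ell$. Then $x+yJ$ is such a similitude, and it preserves $T_\ell A$.

For $\ell=\ell_0$, let $C\subset\mathrm{End}(V_\ell A)$ be the algebra generated by $G_v$. It is commutative, semisimple and stable under adjoints. By (b), $V_\ell A$ has even rank over each field factor of $C$. Write $e=\mathrm{Tr}_{C/\mathbb Q_\ell}\circ h$ with $h$ skew-hermitian, and decompose orthogonally. There are three kinds of summand.

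* On a pair of factors exchanged by the involution, multiply one factor by $r_\ell$.
* On a factor with trivial involution, $h$ is alternating, so $h\cong r_\ell h$.
* On a factor with nontrivial involution, $h$ and $r_\ell h$ have the same even rank, hence the same determinant modulo norms. So again $h\cong r_\ell h$.

This gives the isometry. By Lemma 2.1 the section is diophantine at each $v$. The local varieties are isogenous to $A_{\mathbb Q_v}$, so almost all of them have good reduction. ∎

We will use two elementary facts:
$$\hat{\mathbb Z}^\times\cap\mathbb Q_{>0}(\mathbb A_f^\times)^2=(\hat{\mathbb Z}^\times)^2,\qquad\prod_{\ell<\infty}(-1,-1)_\ell=-1.\tag{4}$$

### 6.2. Proof of (1)

The trivial module $M=\mathbb Z^2$ satisfies the hypotheses of Lemma 6.1. Hence
$$s=(T(E^2),-e)\perp(T(E^{g-2}),e)\tag{5}$$
is integral Selmer. Here $R=M_g(\mathbb Q)$, and $a$ is the form $q=\langle-1,-1,1,\dots,1\rangle$. Its discriminant is trivial and its sign is $-1$, by (4). By Proposition 4.1, $s$ is not diophantine over any number field.

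### 6.3. Proof of (2)

Choose distinct primes $p_1,\dots,p_4\equiv1\pmod4$, unramified in $K$, each a square modulo the others. Every decomposition group of $\mathbb Q(\sqrt{p_1},\dots,\sqrt{p_4})/\mathbb Q$ is then cyclic.

The Hilbert symbols $(p_1,p_2)_v$ all equal $1$, so $p_2=x^2-p_1y^2$ with $x,y\in\mathbb Q$. Adjoining $\sqrt{x+y\sqrt{p_1}}$ to $\mathbb Q(\sqrt{p_1},\sqrt{p_2})$ gives a Galois extension whose group is the dihedral group $\Gamma=\mathrm O_2(\mathbb Z)$ of order $8$. Do the same with $p_3,p_4$.

We obtain a homomorphism $G_{\mathbb Q}\to\Gamma\times\Gamma$. Its restriction to $G_K$ surjects onto the Frattini quotient $(\mathbb Z/2)^4$, and hence onto $\Gamma\times\Gamma$. So $M=\mathbb Z^2\otimes\mathbb Z^2$ gives an absolutely irreducible representation of $G_K$.

Each $G_v$ acts on $M$ through a subgroup of some group $\langle-1,g_1\otimes g_2\rangle$. The element $g_1\otimes g_2$ is either scalar, or has trace $0$ and square $\pm1$. This gives hypothesis (b).

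For (a), let $r\in\Gamma$ be a rotation of order $4$. Take $J=r\otimes1$ if $g_1$ is a rotation, and $J=1\otimes r$ if $g_2$ is a rotation. If both are reflections, take $J=r\otimes rg_2$. In each case $J^2=-1$ and $J$ commutes with $g_1\otimes g_2$.

Put $A_1=E\otimes M$, with Weil pairing $e_1$. Since $E$ has no complex multiplication, $\mathrm{End}_K(A_1)=\mathrm{End}_{G_K}(M)=\mathbb Z$. So every $V_\ell A_1$ is absolutely irreducible. By Lemma 6.1,
$$s_t=(TA_1,te_1)\in S_0(K,\mathcal A_4)\qquad\text{for all }t\in\hat{\mathbb Z}^\times.$$

Automorphisms of $TA_1$ are scalars, so $s_t\cong s_{t'}$ if and only if $t/t'$ is a square. By Proposition 4.1 and (4), $s_t$ is diophantine if and only if $t$ is a square. The group $\hat{\mathbb Z}^\times/(\hat{\mathbb Z}^\times)^2$ is uncountable.

Finally, $s_{-1}^{\oplus n}$ corresponds to $a=-I_n$. Its discriminant is trivial exactly when $n$ is even, and its sign is then $(-1)^{n(n-1)/2}$. So it is diophantine exactly when $4\mid n$.

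### 6.4. Proof of (3)

The twist of $X(3)$ classifying symplectic isomorphisms with $E[3]$ has genus $0$ and a rational point. Its $j$-map is therefore a nonconstant rational function on $\mathbb P^1_{\mathbb Q}$. So there is an elliptic curve $E'/\mathbb Q$ with nonintegral $j$-invariant and a symplectic isomorphism $E[3]\cong E'[3]$.

The curve $E'$ has no complex multiplication and is not geometrically isogenous to $E$. Put $A_2=E'\otimes M$, with $M$ as in §6.3 and with Weil pairing $e_2$. Then $\mathrm{End}^0_K(A_1\times A_2)=\mathbb Q\times\mathbb Q$, and there is an equivariant isometry $\phi:A_1[3]\to A_2[3]$. Set
$$T=\{(x,y)\in TA_1\oplus TA_2:\ \phi(x\bmod3)=y\bmod3\},\qquad\psi=\tfrac13(-e_1\perp e_2).$$
The graph of $\phi$ is Lagrangian for $-e_1\perp e_2$, so $\psi$ is perfect on $T$. By Lemmas 6.1 and 2.1, $(T,\psi)$ is integral Selmer.

The equivariant automorphisms of $T$ are the pairs $(a_1,a_2)$ of elements of $\hat{\mathbb Z}^\times$ with $a_1\equiv a_2\pmod3$. Hence every perfect equivariant pairing on $T$ equals $\frac13(-a_1e_1\perp a_2e_2)$ for such a pair.

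If one of these pairings were diophantine, Proposition 4.1 and (4) would make both $-a_1$ and $a_2$ squares. Then $-1$ would be a square modulo $3$, a contradiction.

### 6.5. Proof of (4)

Let $s=(T,\psi)$ be the section (5). By (F2), choose $N_0$ divisible by $4$ such that $G_K$ generates $\mathrm{End}(T_\ell E)$ for all $\ell\nmid N_0$. Let $S$ be any finite set containing the places above $35N_0\infty$.

For $N\ge3$, let $Y_N/K$ classify principally polarized abelian varieties $B$ with a symplectic isomorphism $B[N]\cong T/NT$. It is geometrically connected. For $N=N_0^n$, the same moduli problem gives a smooth model $\mathcal Y_N$ over $\mathcal O_{K,S}$.

*An unobstructed adelic point.* Fix local isometries $s|_{G_{K_v}}\cong(TB_v,e_v)$. They define compatible points $P_v\in Y_N(K_v)$ for all $N$. For $N=N_0^n$, these points are integral outside $S$, because $B_v$ has good reduction there.

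Let $X\to Y_N$ be a torsor under a finite $K$-group scheme. By the congruence subgroup property, its pullback to $Y_{N'}$ is geometrically trivial for some multiple $N'$ of $N$. This pullback therefore comes from a torsor $\tau$ over $K$. So $Y_{N'}\to Y_N$ factors through the twist $X^\tau$, and $(P_v)$ lifts to $X^\tau$. Thus $(P_v)$ survives $X$.

*No integral points.* Suppose $\mathcal Y_{N_0^n}(\mathcal O_{K,S})\ne\emptyset$ for all $n$. These sets are finite by (F3), so their inverse limit is nonempty. We obtain a principally polarized $(B,\mu)$ over $K$ with
$$(T_\ell B,e_\mu)\cong(T_\ell,\psi)\qquad\text{for all }\ell\mid N_0.$$
By (F1), $B$ is isogenous to $E^g$. So $\mu$ corresponds to a positive definite rational quadratic form $b$ of rank $g$.

For $\ell\mid N_0$, we have $b\cong q$ over $\mathbb Q_\ell$, with $q$ as in §6.2. For $\ell\nmid N_0$, the choice of $N_0$ gives $T_\ell B=T_\ell E\otimes\Lambda_\ell$, where the lattice $\Lambda_\ell$ is self-dual for $b$. Since such an $\ell$ is odd, $c_\ell(b)=1=c_\ell(q)$. Hence
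$$\prod_{\ell<\infty}c_\ell(b)=\prod_{\ell<\infty}c_\ell(q)=-1.$$
But $c_\infty(b)=1$, which contradicts Hilbert reciprocity. So $\mathcal Y=\mathcal Y_{N_0^n}$ has the required properties for all large $n$. ∎
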